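\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf String Formation on the Worldsheet for Planar $\phi^3$ Theory\\
without the Mean Field Approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5in
\begin{abstract}
In their mean field treatment of planar $\phi^3$ theory, Bardakci and
Thorn found a string forming solution which is not the ground state.
We study the sum of planar graphs in one and two transverse dimensions
with no approximation. We prove that the ground state is a condensate
of boundaries, and that its tension stays bounded away from zero and
infinity as the worldsheet becomes continuous. This holds at every
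non-zero coupling in the massless theory, and above a critical coupling
in the massive theory; below that coupling there is no tension. In four
space-time dimensions a transverse cutoff is kept. In three dimensions
the bounds are uniform in this cutoff, and the tension of the massless
theory is of order $g^{4/3}$.
\end{abstract}
\end{titlepage}

\noindent{\bf 1. Introduction}
\vskip 9pt

It is an old expectation that large planar Feynman graphs behave like
the worldsheet of a string \cite{fishnet,thooft}. This can be verified
for selected graphs, such as the light cone fishnets \cite{thornfish}.
It is much harder to decide whether the sum of all the planar graphs of
a field theory, with their actual weights, develops a tension.

Bardakci and Thorn gave this question a definite form by writing the
planar sum as a system on the light cone worldsheet \cite{bt1}. Each
loop is a ``solid line'', an internal boundary on which the field
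${\bf q}(\sigma,\tau)$ is constant. The bare action contains ${\bf q}'^2$
but no time derivative. A string of tension $T$ forms if the solid lines
condense and generate the missing term, so that the propagator of
${\bf q}$ at long wavelengths becomes $1/(k^2+\omega^2/T^2)$.
After a first study \cite{bt2}, they derived in \cite{bt3} a closed set
of mean field equations for massless $\phi^3$ theory, organized by a
large number $D$ of transverse dimensions. Assuming pole dominance, they
found two solutions. One describes a string, but the other has lower
energy and does not.

Subsequent work has pointed in both directions. Thorn and Tran, using
mean fields on a worldsheet with both coordinates discretized, argued
that the tension of the lowest state vanishes at every coupling
\cite{tt}. Bardakci found string formation in several other mean field
schemes \cite{bmean}. He also wrote the exact worldsheet Hamiltonian
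\cite{bham}, and obtained a rigorous upper bound on the energy of a
solitonic state for $D=1$ \cite{bvar}. His cutoff independent mean field
treatment gives threshold couplings for condensation at $D=1,2$, and
curved trajectories \cite{bcut}. For $D=0$, where there is no field
${\bf q}$, parton-like and string-like phases were found numerically and
in mean field theory \cite{dalley}. To our knowledge, the tension of the
full planar sum has not been controlled without an approximation.

In this article we bound it from both sides, for $D=1$ and for the
physical case $D=2$. We keep all the planar graphs, the exact Dirichlet
conditions, and the factors $1/p^+$ which were dropped in \cite{bt3}.
The total $p^+$ is divided into $M$ units, the time is continuous, and
the vertices carry a transverse cutoff $\Lambda$. The continuous
worldsheet is the limit $M\to\infty$. Let the coupling $g$ exceed a
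critical value $g_c$, which is zero in the massless theory and finite in
the massive one. Our main result is that there are constants
$0<T_-\le T_+<\infty$ for which the following statements hold.
\begin{description}
\item a) For large $M$ there is a unique ground state, and its density of
solid lines is bounded below independently of $M$.
\item b) Let ${\cal M}^2({\bf L})$ be the lowest squared mass of a closed
chain which winds through a transverse distance ${\bf L}$. For every
fixed ${\bf L}$, as $M\to\infty$,
\be
T_-^2{\bf L}^2-o(1)\le{\cal M}^2({\bf L})-{\cal M}^2(0)
\le T_+^2{\bf L}^2+o(1).\label{main1}
\ee
\item c) The exact ground state propagator of each component of ${\bf q}$
has a spectral representation
\be
\int\frac{d\rho_{M,k}(T)}{k^2+\omega^2/T^2}.\label{main2}
\ee
At fixed mode number $\nu=kM/2\pi\neq0$, every limit point $\rho$ of
$\rho_{M,k}$ as $M\to\infty$ satisfies
\be
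\int d\rho=1,\qquad\int T^2\,d\rho\le T_+^2,\qquad
\int T^{-2}\,d\rho\le T_-^{-2}.\label{main3}
\ee
\end{description}
A free string obeys eqs.(\ref{main1}) and (\ref{main3}) with $T_-=T_+$.
For $D=1$ the constants can be chosen independently of $\Lambda$, so the
bounds survive the removal of all the cutoffs. For $g<g_c$ we show that
the density of solid lines tends to zero and that the difference in
eq.(\ref{main1}) is bounded in ${\bf L}$. We do not prove that $\rho$ is
concentrated at one point.

The physical picture, a chain of soft partons bound to their neighbors,
is due to Thorn \cite{thornchain}; see also Klebanov and Susskind
\cite{ks}. The central step here is to prove that the cubic vertex binds
such chains with an energy independent of their length. It uses the
mechanism by which any weak attraction binds in one or two dimensions
\cite{simon}. We then exploit the fact that ${\bf q}$ is Gaussian once
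the graph is fixed. Such mixtures of Gaussians are an established tool
for gradient fields \cite{bs} and for the polaron, where variational
estimates of the conditional variance give bounds on the effective mass
\cite{polaron}.

Section 2 recalls the Hamiltonian and states our hypothesis precisely.
The binding of chains is proved in section 3. In section 4 we deduce
that the solid lines of the ground state are neither too sparse nor too
long, and in section 5 we turn this into bounds on the tension.
Section 6 draws the consequences for the spectrum and the cutoff
dependence, and section 7 lists what remains open. The cases without
tension are treated in the appendix.

\vskip 9pt
\noindent{\bf 2. A Review of the Worldsheet Hamiltonian}
\vskip 9pt

The $\sigma$ direction is a circle with $M$ sites $i$ and $M$ links
$b=(b,b+1)$, each link carrying one unit $m$ of $p^+$. The total
transverse momentum is zero. We put $H=mP^-$, so that the squared mass is
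$2MH$. At a fixed time, a configuration is a non-empty set $S$ of sites
crossed by solid lines, with a momentum ${\bf q}_i\in\mathbb{R}^D$ on each
line. Two consecutive lines bound a propagator, which we call a parton.
Its width $n$ is the number of links it covers, and its momentum ${\bf p}$
is the difference of the two ${\bf q}$'s. A single line bounds one parton,
with $n=M$ and ${\bf p}=0$.

The Hamiltonian which generates the planar graphs is
\be
H=H_0-V,\qquad H_0=\sum_{\rm partons}\frac{{\bf p}^2+\mu^2}{2n},\qquad
V=\sum_i(B_i+B_i^\dagger).
\ee
The operator $B_i^\dagger$ starts a line at the site $i$. It splits a
parent parton of width $n$, whose sides are the lines $i_-$ and $i_+$,
into daughters of widths $n_1=i-i_-$ and $n_2=i_+-i$. If $i\in S$ and
$S\ne\{i\}$,
\be
(B_i^\dagger\psi)(S,{\bf q})=\frac{g\,f(\bk)}{\sqrt{n_1n_2n}}\,
\psi(S\setminus i,{\bf q}),\qquad
\bk={\bf q}_i-\frac{n_2{\bf q}_{i_-}+n_1{\bf q}_{i_+}}{n},
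\ee
and otherwise the left side is zero. Numerical factors are absorbed in
$g>0$, and $\mu^2$ may be any real number. For $f=1$ this is the
Hamiltonian of \cite{bham}. We regulate the relative momentum by
$$
f(\bk)=\exp(-\bk^2/2\Lambda^2),
$$
which makes $V$ bounded. This factor replaces the Gaussian cutoff on the
momenta of the solid lines used in \cite{bt3}, and it has the advantage of
preserving transverse Galilei invariance.

A common shift of the ${\bf q}$'s commutes with $H$. The states therefore
fall into sectors
\be
\psi(S,{\bf q}+{\bf a})=e^{i{\bf L}\cdot{\bf a}}\psi(S,{\bf q}),
\ee
whose norm is obtained by integrating over all the ${\bf q}$'s but one.
The variable conjugate to ${\bf q}_i$ is the separation of the two partons
next to the line $i$, so ${\bf L}$ is the sum of the separations around the
chain. We write $E({\bf L})$ for the bottom of the spectrum in this sector,
so that ${\cal M}^2({\bf L})=2ME({\bf L})$, and we set $E=E(0)$.
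Physical states are also invariant under rotations of the circle. We need
not impose this: the ground state and our trial state for $E({\bf L})$
will be invariant, so eq.(\ref{main1}) holds with or without the
constraint.

An open chain of length $n$ is defined in the same way on an interval,
with permanent lines at both ends. Let $\cE_n$ be the bottom of its
spectrum when the two ends have equal ${\bf q}$, and put $\cE_0=0$. Adding a
linear function of $i$ to ${\bf q}_i$ leaves every $\bk$ unchanged. Hence,
if the ends differ by ${\bf p}$, the bottom of the spectrum is
$\cE_n+{\bf p}^2/2n$. By restricting the variational principle to states
with a line at a given site, we get
\be
\cE_{n+n'}\le\cE_n+\cE_{n'},\qquad E\le E({\bf L})\le\cE_M.\label{sub}
\ee
The inequality $E\le E({\bf L})$ holds because $V$ has a positive kernel,
so that replacing $\psi$ by $|\psi|$ cannot raise the energy. For the same
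reason, $\cE_n$ is a non-increasing function of $g$ and of $\Lambda$.

The hypothesis under which we prove a), b) and c) is
\be
D=1\ {\rm or}\ 2,\qquad\cE_n<0\ \ {\rm for\ some}\ n.\label{hyp}
\ee
It is shown in the appendix that the second condition holds for every
$g>0$ when $\mu=0$, and exactly for $g>g_c$ when $\mu^2>0$.
Together with eq.(\ref{sub}), it gives
\be
\cE_n\le C-cn\qquad{\rm for\ all}\ n.\label{lin}
\ee
Throughout, $c$ and $C$ denote positive constants which may change from
line to line. They depend on $g$, $\mu^2$ and $\Lambda$, but never on the
length of a chain. We choose units in which $\Lambda\ge1$ and in which
eq.(\ref{hyp}) already holds at $\Lambda=1$. For $D=1$, all the constants
will then be independent of $\Lambda\ge1$.

Finally, we recall the graphs. Expanding $e^{-tH}$ in powers of $V$ gives a
norm convergent sum over arrangements of solid lines in $0\le\tau\le t$.
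By a graph we mean such an arrangement, including the times of its vertices.
At each time we extend ${\bf q}$ to all the sites by linear interpolation, and
put ${\bf q}'_b={\bf q}_{b+1}-{\bf q}_b$. The weight of a graph is a positive
factor independent of the momenta, times $e^{-A({\bf q})/2}$, where
\be
A({\bf q})=\int_0^td\tau\sum_b|{\bf q}'_b|^2
+\frac1{\Lambda^2}\sum_{\rm vertices}|\bk|^2.\label{A}
\ee
This form vanishes only when all the lines carry the same momentum.

To each line we assign the size $w=\ell+v$. Here $\ell$ is its duration,
and $v$ counts its occurrences as a side of the parent at a vertex.
Eq.(\ref{A}) also makes sense for a function $\delta$ which varies with
$\tau$ along the lines. Apply the Schwarz inequality to each parton and
each vertex, recalling that a line has two sides and at most two end
points. The result is
\be
A(\delta)\le4\sum_{\rm lines}(1+w)\max_{\rm line}|\delta|^2.\label{Ad}
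\ee

\vskip 9pt
\noindent{\bf 3. The Binding of Chains}
\vskip 9pt

We begin with a local bound on the energy. Let $W$ be an arc of consecutive
links in an open or closed chain, and consider the partons which cover at
least one link of $W$. Let $N_W$ be their number, $n_W$ their total width,
and $K_W=\sum{\bf p}^2/2n$ their kinetic energy. Let $V_W$ be the part of
$V$ in which the parent meets $W$. For a single link we write $n_b$, $K_b$
and $V_b$.

A vertex of amplitude $a$ can be estimated, for any $\gamma>0$, by
\be
2a\,|\psi(S)|\,|\psi(S\setminus i)|\le\gamma|\psi(S)|^2
+\frac{a^2}\gamma|\psi(S\setminus i)|^2.\label{cs}
\ee
For a vertex in $V_W$, choose a daughter which meets $W$, say the first, and
take $\gamma=\frac\eta2(1+{\bf p}_1^2/2n_1)$. Each parton is chosen for at
most two lines, so the first terms add up to at most $\eta(K_W+N_W)$.
In the second terms we integrate over ${\bf q}_i$ and sum over $i$, using
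$$
\int\frac{f^2\,d{\bf q}_i}{1+{\bf p}_1^2/2n_1}\le
\begin{cases}\pi\sqrt{2n},&D=1,\\ \pi\Lambda^2,&D=2,\end{cases}
\qquad\sum_{n_1=1}^{n-1}\frac1{n_1n_2n}\le\frac{2(1+\ln n)}{n^2}.
$$
This gives at most $C/\eta$ for each parent. Thus, as quadratic forms,
\be
\pm V_W\le\eta(K_W+N_W)+\frac C\eta N_W.\label{vert}
\ee
The same proof applies to any subset of these vertices, and with $f$
replaced by $\sqrt f$. Notice that $\Lambda$ does not enter when $D=1$.

The operator $H+V_W$ leaves the partons which meet $W$ unchanged, and it acts
on the rest as the Hamiltonian of at most two open chains. Let $E_0$ stand for
$E$ if the whole chain is closed, and for $\cE_n$ if it is open of length $n$,
with any momenta at its ends. By eq.(\ref{sub}), the remaining open chains have
energy at least $E_0-\cE_{n_W}$. Eq.(\ref{lin}) then gives
$$
H+V_W-E_0\ge K_W+cn_W-CN_W.
$$
Combining this with eq.(\ref{vert}), we obtain
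\be
H-E_0\ge sV_W+\tfrac12K_W+cn_W-CN_W,\qquad|s|\le1.\label{win}
\ee
In particular, take $W$ to be one link. In any state with energy at most
$E_0+1$, the expectation values of $n_b$ and $K_b$ are bounded, however long
the chain is.

We can now prove that the inequalities (\ref{sub}) are uniformly strict.
There is a $\Delta>0$ such that, for all $n,n'\ge1$ and all sufficiently
large $M$,
\be
\cE_{n+n'}\le\cE_n+\cE_{n'}-\Delta,\qquad E\le\cE_M-\Delta.\label{bind}
\ee

We treat the two cases together. Call the site where the ends are to be joined
$0$, and let $H({\bf y})$ be the Hamiltonian with a permanent line of momentum
${\bf y}$ there. In the first case it describes two open chains whose outer ends
are held at ${\bf q}=0$. In the second it describes one open chain with both
ends at ${\bf y}$. The bottom $E_*$ of the spectrum of $H(0)$ is
$\cE_n+\cE_{n'}$ or $\cE_M$, respectively. In the second case our trial state
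will be square integrable in all the ${\bf q}$'s. Such a state is a superposition
of the sectors ${\bf L}$, so its energy is at least $E$.

Let $\psi$ be normalized, with $\av{\psi|H(0)|\psi}\le E_*+\epsilon$ and
$\epsilon\le1$. By eq.(\ref{win}), the two partons next to the site $0$ have
bounded mean widths and kinetic energies. There is therefore a constant $R$
such that, with probability at least $1/2$, both have $n\le R$ and
$|{\bf p}|\le R$. Let $P$ project onto this event and onto the most probable pair
of widths within it. Then $\|P\psi\|^2\ge1/(2R^2)$. For the closed chain we take
$M>2R$.

Let $V_*$ consist of the vertices of $H(0)$ which change either of these two
partons. The operator $H(0)+V_*$ is the block diagonal part of $H(0)$ with
respect to their widths. It is therefore at least $E_*$, and it commutes with
$P$. Since $PV_*P=0$, eq.(\ref{vert}) gives
$$
\av{P\psi|H(0)-E_*|P\psi}\le\av{\psi|H(0)+V_*-E_*|\psi}\le C.
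$$
Now let $\chi$ be the function $P\psi$, read as a state with no line at $0$.
Merging the two partons cannot raise their kinetic energy, and it changes the
mass terms by at most $|\mu^2|$. The vertices which contribute to the expectation
value are the same as before. Hence
\be
\av{\chi|H-E_*|\chi}\le C.\label{b1}
\ee

The other part of the trial state has a line at $0$. It is
$\Psi=\varphi({\bf q}_0)\psi$, where $\varphi\ge0$ is even and supported in the
unit ball. Because $\varphi$ is even, only $\frac12(H({\bf y})+H(-{\bf y}))$ enters
its energy. The kinetic part of this operator exceeds that of $H(0)$ by at most
${\bf y}^2$. Among the vertices, only those in $V_*$ depend on ${\bf y}$, through a
shift of $\bk$ by $x{\bf y}$ with $|x|\le1$. For $|{\bf y}|\le1\le\Lambda$,
Taylor's formula gives
$$
|f(\bk+x{\bf y})+f(\bk-x{\bf y})-2f(\bk)|\le C{\bf y}^2\sqrt{f(\bk)}.
$$
Using eq.(\ref{vert}) with $\sqrt f$, we find
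\be
\av{\Psi|H-E_*|\Psi}\le\epsilon\int\varphi^2+C\int{\bf y}^2\varphi^2.\label{b2}
\ee
The states $\Psi$ and $\chi$ are orthogonal, and they are connected only by the
vertex at $0$. On the support of $\varphi P\psi$ the daughters have widths at most
$R$ and $|\bk|\le R+1$, so the amplitude is bounded below. Thus
\be
\av{\Psi|H|\chi}\le-c\int\varphi.\label{b3}
\ee

Put $\Phi=\Psi+s\chi$, where $s$ is a small constant times $\int\varphi$.
Eqs.(\ref{b1})--(\ref{b3}) give
\be
\av{\Phi|H-E_*|\Phi}\le\epsilon\int\varphi^2+C\int{\bf y}^2\varphi^2
-c\Big(\int\varphi\Big)^2.\label{b4}
\ee
Take $\varphi=1/({\bf y}^2+a^2)$ in the unit ball. Then
$\int{\bf y}^2\varphi^2\le\int\varphi$, and $\int\varphi\to\infty$ as $a\to0$,
precisely because $D\le2$. We fix $a$ so that the last two terms in
eq.(\ref{b4}) add up to at most $-1$, and then let $\epsilon\to0$. Since
$\|\Phi\|^2\le\int\varphi^2+s^2$, eq.(\ref{bind}) follows, with
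$1/\Delta=\int\varphi^2+s^2$.

\vskip 9pt
\noindent{\bf 4. The Solid Lines in the Ground State}
\vskip 9pt

From now on the chain is closed and $M$ is large. We first check that the sector
${\bf L}=0$ has a ground state. The graphs in which some line lasts from $0$ to
$t$ have positive kernels, and they contribute to $e^{-tH}$ an operator of norm
at most $Me^{-t\cE_M}$. By eq.(\ref{bind}), this is less than $e^{-tE}$ for large
$t$. In every other graph, the initial and final momenta are independent variables
and the kernel is a square integrable Gaussian. These graphs sum to a compact
operator. It follows that $E$ is an isolated eigenvalue. The kernel of $e^{-tH}$ is
strictly positive, so by the Perron--Frobenius theorem the normalized eigenfunction
$\Omega$ is unique and positive. In particular it is rotation invariant.

The mean number of lines per site is $\av{1/n_b}$, and eq.(\ref{win}) gives
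\be
\av{1/n_b}\ge1/\av{n_b}\ge c.
\ee
This proves statement a).

Multiplying the weight of a graph by $e^{tE}$, and by $\Omega$ at both ends, defines
a probability measure on graphs and momenta, modulo a common shift. These measures
are consistent as the time interval grows, and they define a stationary, time
reversible Markov process. Its averages will be written $\av{\cdots}$.

We need two Gaussian inequalities. Let $q$ be one component of ${\bf q}$, and put
$(h,q')=\int_0^td\tau\sum_b\bar h_bq'_b$ and $\|h\|^2=(h,h)$. Let $h$ be bounded,
and let $u$ assign a complex number to each line, with $u=0$ on the lines which
touch $\tau=0$ or $\tau=t$. Both $h$ and $u$ may depend on the graph in $[0,t]$,
but not on the momenta. Then
\be
\frac{|\av{(h,u')}|^2}{\av{A(u)}}\le\av{|(h,q')|^2}\le\av{\|h\|^2}.\label{gauss}
\ee
For the left inequality, fix the graph and the momenta of the initial and final
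lines. The other momenta are Gaussian with the form $A$, so the variance of
$(h,q')$ is at least $|(h,u')|^2/A(u)$. Now average and use the Schwarz inequality.
For the right inequality, replace $\Omega$ at both ends by $e^{-s(H-E)}$ applied to
a one parton state, and normalize. For a fixed graph in $[-s,t+s]$, $q$ is then a
centered Gaussian with $A(q)\ge\|q'\|^2$, and the inequality is immediate. As
$s\to\infty$, the normalized boundary states converge to $\Omega$ in norm. The
measures on $[0,t]$ therefore converge in total variation, and Fatou's lemma
completes the argument.

Next we show that lines which last for a definite time are dense. Fix $t_0$ so that
$(\ln2)/t_0$ is the constant $C$ of eq.(\ref{win}), and call a line a survivor if it
lasts throughout $[0,t_0]$. Let $W$ have $r$ links, and let $Y$ be the number of
vertices of $V_W$ in this time interval. If there is no survivor at an interior site
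of $W$, every line at such a site begins or ends at one of these vertices. In that
case $N_W(\tau)\le Y+1$ for all $\tau$. The probability of this event is therefore
at most
\be
\Big\langle2^{\,Y+1-t_0^{-1}\int_0^{t_0}N_Wd\tau}\Big\rangle
=2\av{\Omega|e^{-t_0(H-E-V_W+CN_W)}|\Omega}\le2e^{-ct_0r},
\ee
by eq.(\ref{win}) with $s=1$. The survivors divide the circle into cells. Let
$\Gamma_b$ be the width of the cell containing $b$; if there is no survivor, the
whole circle is one cell. If $\Gamma_b\ge2r$, one of the two arcs of $r$ links which
begin or end with $b$ has no survivor in its interior. Hence
\be
{\rm Prob}(\Gamma_b\ge r)\le Ce^{-cr}.\label{cell}
\ee
Since $n_b\le\Gamma_b$, all the moments of $n_b$ are bounded as well.

It remains to show that large lines are rare. We claim that there is a $\theta>0$
such that, for $0\le z\le1$ and any $\psi\ge0$ in the sector ${\bf L}=0$,
\be
\sum_{{\rm graphs}\ G}\av{\psi|G|\psi}\prod_{\rm lines}(1+ze^{\theta w})
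\le2^M\|\psi\|^2e^{-t(E-CzM)}.\label{mark}
\ee
Here $\av{\psi|G|\psi}$ is the contribution of $G$ to $\av{\psi|e^{-tH}|\psi}$, and
the sum includes the integration over the times of the vertices.

To prove this, we allow each line to be either marked or unmarked, and we modify the
Hamiltonian in three ways. A marked line is created and destroyed with $\sqrt z$
times the usual amplitude. It has the additional energy $-\theta$. Finally, every
vertex is multiplied by $e^\theta$ for each marked side of its parent. Call the result
$H^\sharp$. We take the state equal to $\psi$ for every marking, whose squared norm is
at most $2^M\|\psi\|^2$. In the expansion of $e^{-tH^\sharp}$, the sum over markings
gives the product in eq.(\ref{mark}), except that lines touching $0$ or $t$ get a
larger factor. So it is enough to show that $H^\sharp\ge E-CzM$.

Let $J$ be the set of marked lines. If $J$ is not empty, it cuts the circle into $|J|$
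open chains. Let $H_J$ be the sum of their unmodified Hamiltonians, and let $K_J$ be
the sum of $K_b$ over their first and last links. For empty $J$ put $H_J=H$ and
$K_J=0$. By eq.(\ref{bind}), the $\cE$'s of these chains add up to at least
$E+\Delta|J|$. The excess of $H_J$ over this sum is non-negative, and by
eq.(\ref{win}) it is also at least $K_J/4-C|J|$. A convex combination of these two
bounds, with a small weight on the second, gives
\be
H_J-E\ge2c_0(|J|+K_J)\label{HJ}
\ee
for some constant $c_0>0$.

The other terms of $H^\sharp$ which preserve $J$ are $-\theta|J|$ and the changes in
the vertices next to marked lines. By eq.(\ref{vert}) they are bounded by
$C\theta(|J|+K_J)$ for $\theta\le1$, and we choose $\theta$ so that $C\theta\le c_0$.
For a term which creates or destroys a marked line, we use eq.(\ref{cs}) with
$\gamma=c_0(1+K_b)$, where $b$ is the link to the right of that line. The first terms
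add up to at most $c_0(|J|+K_J)$. The second terms are at most $Cz$ for each parton,
and so at most $CzM$ in all. With eq.(\ref{HJ}), this proves eq.(\ref{mark}).

Let us apply it to $\psi=\Omega$. Jensen's inequality gives
$$
\Big\langle\sum_{\rm lines}\ln(1+ze^{\theta w})\Big\rangle\le M\ln2+CzMt.
$$
All the lines of the stationary process are finite, since a line at a given site
lasts throughout a given time $s$ with probability at most $e^{-\Delta s}$. Let
$d{\cal R}(w)$ be the rate at which lines of size $w$ are created. Lines with $w\le y$
created in $[0,t-y]$ lie inside $[0,t]$. Dividing by $t$, and letting first $t$ and
then $y$ tend to infinity, we get $\int\ln(1+ze^{\theta w})\,d{\cal R}\le CzM$. We now
divide by $z$ and let $z\to0$, to obtain $\int e^{\theta w}d{\cal R}\le CM$. A line
meets $[0,t]$ only if it is created in an interval of length $t+\ell\le t+w$. Therefore
the lines of a graph in $[0,t]$ satisfy
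\be
\Big\langle\sum_{\rm lines}w^2(1+w)\Big\rangle\le CM(t+1).\label{third}
\ee

\vskip 9pt
\noindent{\bf 5. Bounds on the Tension}
\vskip 9pt

There are four estimates to make. The two lower bounds on the tension come from the
rarity of large lines, and the two upper bounds from the density of survivors.

We start with the lower bound on the winding energy. Fix a graph and a state $\psi$
in the sector ${\bf L}$. Suppose that a real function $u$ on the lines is zero on all
the initial lines and equal to $u_f$ on all the final ones. Under
${\bf q}\to{\bf q}+u{\bf a}$, the product of the two wave functions changes only by
the phase $e^{-iu_f{\bf L}\cdot{\bf a}}$. Doing the Gaussian integral over ${\bf a}$
first, we get, for any $\lambda>0$,
\be
\frac{|\av{\psi|G|\psi}|}{\av{\,|\psi|\,|G|\,|\psi|\,}}
\le\exp\Big(-\frac{{\bf L}^2u_f^2}{2A(u)}\Big)
\le\exp\Big(-{\bf L}^2\lambda u_f+\tfrac12{\bf L}^2\lambda^2A(u)\Big).\label{shift}
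\ee
If $u=0$, the middle expression is to be read as $1$.

Take $\lambda\le1$ and $t>\lambda^{-1/2}$, and call a line large if $w>\lambda^{-1/2}$.
Let $\phi(\tau)$ be the amount of time in $[0,\tau]$ during which no large line is
present. On each line we set $u$ equal to the value of $\phi$ at one moment of its life,
choosing $0$ or $t$ if the line touches one of them. A line which touches both is large,
and then $\phi=0$ identically. The difference $\delta=u-\phi(\tau)$ vanishes on the large
lines, and $|\delta|\le\ell$ on the others. Since $\phi$ does not depend on $\sigma$,
$A(u)=A(\delta)$. Also, $u_f\ge t-\sum_{\rm large}w$. By eq.(\ref{Ad}), the right side of
eq.(\ref{shift}) is at most
$$
e^{-{\bf L}^2\lambda t}\prod_{\rm lines}e^{x(w)},\qquad
x(w)=\begin{cases}{\bf L}^2\lambda w,&w>\lambda^{-1/2},\\
2{\bf L}^2\lambda^2w^2(1+w),&w\le\lambda^{-1/2}.\end{cases}
$$
In both ranges, $x\le4{\bf L}^2\lambda w$ and $x\le2{\bf L}^2\lambda^2w^2(1+w)$. If
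$8{\bf L}^2\lambda\le\theta$, it follows that
$$
e^x\le1+xe^x\le1+C{\bf L}^2\lambda^2e^{\theta w}.
$$
We insert this in eq.(\ref{mark}), with $z=C{\bf L}^2\lambda^2$, and let $t\to\infty$.
Since $\psi$ was arbitrary,
$$
E({\bf L})-E\ge{\bf L}^2(\lambda-CM\lambda^2).
$$
The choice $\lambda=1/(2CM)$ meets the conditions on $\lambda$ and $z$ when $M$ is large
and ${\bf L}^2/M$ is small. It gives
\be
E({\bf L})-E\ge\frac{c\,{\bf L}^2}M\qquad({\bf L}^2\le cM).\label{w1}
\ee

For the upper bound, let $q$ be the component along ${\bf L}$, let $L=|{\bf L}|$, and put
$X(\tau)=M^{-1}\sum_iq_i(\tau)$. Let $X_-$ and $X_+$ be the averages of $X$ over the first
and last thirds of $[0,t_0]$. As a trial state $\psi$, take $\Omega$ times the average of
$e^{iLX_-}$ conditioned on the configuration at $\tau=0$. This state lies in the sector
${\bf L}$, it is rotation invariant, and $\|\psi\|\le1$. By the Markov property and time
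reversal,
\be
e^{-(E({\bf L})-E)t_0/3}\ge\av{\psi|e^{-(H-E)t_0/3}|\psi}=\av{\cos L(X_+-X_-)}.
\ee
By eq.(\ref{cell}), there is at least one survivor except with probability $Ce^{-cM}$.
When there is one, we measure each $q_i$ from the survivor at the left end of its cell.
This gives
$$
X(\tau)={\rm const}+M^{-1}\sum_by_b\,q'_b(\tau),\qquad0\le y_b\le\Gamma_b,
$$
where $y_b$ does not depend on $\tau$. So $X_+-X_-=(h,q')$, with
$\|h\|^2\le CM^{-2}\sum_b\Gamma_b^2$. We set $h=0$ when there is no survivor.
Eqs.(\ref{gauss}) and (\ref{cell}) now give
\be
e^{-(E({\bf L})-E)t_0/3}\ge1-\frac{C{\bf L}^2}M-Ce^{-cM}.\label{w2}
\ee
Eqs.(\ref{w1}) and (\ref{w2}) prove statement b).

We turn to the propagator. With $j_b(\tau)=e^{i(kb+\omega\tau)}$, define
\be
F(k,\omega)=\lim_{t\to\infty}\frac{\av{|(j,q')|^2}}{Mt}.
\ee
This is the correlation function of $q'$, and by the propagator of $q$ we mean $F/k^2$.
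The limit exists by the spectral representation given in the next section, and $F\le1$
by eq.(\ref{gauss}). We take $k=2\pi\nu/M$ and $\omega=ak$, with $\nu\ne0$ and $a\neq0$
fixed as $M\to\infty$.

To bound $F$ from below, introduce
$$
U(i,\tau)=\zeta(\tau)\frac{e^{i(ki+\omega\tau)}}{e^{ik}-1},\qquad
\zeta(\tau)=\min\big(1,|\omega|\tau,|\omega|(t-\tau)\big),
$$
whose lattice derivative is $\zeta j$. The factor $\zeta$ differs from $1$ only for a
time independent of $t$. As before, let $u$ on each line be the value of $U$ at one moment
of its life, chosen to be $0$ or $t$ when possible. Then $u$ is admissible in
eq.(\ref{gauss}), and $\delta=u-U$ obeys $|\delta|\le C|a|\ell$. After interpolation
between the lines,
$$
u'=\zeta\hat\jmath+\delta',
$$
where $\hat\jmath_b$ is the average of $j$ over the parton covering $b$.

There are four error terms to control. First, $|\hat\jmath_b-j_b|\le|k|n_b$, whose mean
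is $O(k)$. Second, eqs.(\ref{Ad}) and (\ref{third}) give
$\av{A(\delta)}\le Ca^2M(t+1)$. Third, a summation by parts bounds both $(j,\delta')$ and
$(\zeta\hat\jmath,\delta')=(\zeta j,\delta')$ by
$$
|k|\int d\tau\sum_i|\delta_i|\le
|k|\int d\tau\Big(\sum_{\rm partons}n^2+\sum_{\rm lines}|\delta|^2\Big),
$$
whose mean is at most $C|k|(1+a^2)M(t+1)$. Fourth, the value of $\kappa$ computed from $U$
at a vertex is at most $C|k|n^2$, where $n$ is the width of the parent. The mean of
$\sum_{\rm vertices}n^4$ per unit time is the ground state expectation value of $V$ with
each amplitude multiplied by $n^4$. By the proof of eq.(\ref{vert}), it is at most
$C\sum_b\av{K_b+n_b^7}\le CM$.

Collecting these estimates, we have, as $t\to\infty$,
$$
\frac{\av{(j,u')}}{Mt}=1+O(k),\qquad\frac{\av{A(u)}}{Mt}\le1+Ca^2+O(k).
$$
The left inequality in eq.(\ref{gauss}) then gives
\be
\liminf_{M\to\infty}F(k,ak)\ge\frac1{1+Ca^2}.\label{p1}
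\ee

To bound $F$ from above, we subtract from $j$ a function orthogonal to $q'$. Let $t$ be a
multiple of $t_0$ and put $\tau_r=rt_0/2$. Let $\xi_r(\tau)$ be the piecewise linear
function which equals $1$ at $\tau_r$ and vanishes outside $[\tau_{r-1},\tau_{r+1}]$. The
survivors of this interval define cells of widths $\Gamma^r_b$. Choose one link in each
cell, and let $\beta_r(b)$ be the link chosen in the cell of $b$. We set
\be
j^0_b(\tau)=\frac1{i\omega}\sum_{0<\tau_r<t}\dot\xi_r(\tau)\,
e^{i(k\beta_r(b)+\omega\tau_r)}.
\ee
By the Dirichlet conditions, the sum of $q'_b$ over a cell is constant during the interval.
Since $\int\dot\xi_r\,d\tau=0$, we have $(j^0,q')=0$ exactly.

Away from the two ends of $[0,t]$, replacing $\beta_r(b)$ by $b$ would turn $j^0$ on
$[\tau_r,\tau_{r+1}]$ into the time average of $j$ over that interval. There we have
$$
|j_b-j^0_b|\le\frac{|\omega|t_0}2+\frac{2(\Gamma_b^r+\Gamma_b^{r+1})}{|a|t_0}.
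$$
The two end intervals do not contribute as $t\to\infty$. Using $h=j-j^0$ in
eq.(\ref{gauss}), together with eq.(\ref{cell}), we find
\be
\limsup_{M\to\infty}F(k,ak)\le\frac C{a^2}.\label{p2}
\ee
The constants in eqs.(\ref{p1}) and (\ref{p2}) depend neither on $a$ nor on $\nu$.

\vskip 9pt
\noindent{\bf 6. Consequences of the Bounds}
\vskip 9pt

Consider the state $M^{-1/2}\sum_be^{-ikb}q'_b\,\Omega$. It has finite norm by
eq.(\ref{win}), and it is orthogonal to $\Omega$. If $d\Sigma(\epsilon)$ is the spectral
measure of $H-E$ in this state, then
$$
F(k,\omega)=\int\frac{2\epsilon\,d\Sigma(\epsilon)}{\epsilon^2+\omega^2}.
$$
Writing $\epsilon=|k|T$ and $d\rho_{M,k}=2\,d\Sigma/\epsilon$, we obtain eq.(\ref{main2}).
The total mass of $\rho_{M,k}$ is $F(k,0)\le1$, so these measures have limit points on the
compact interval $[0,\infty]$. We choose $T_-$ small enough and $T_+$ large enough to
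accommodate all four estimates of section 5. Every limit point $\rho$ then satisfies
\be
\frac1{1+a^2/T_-^2}\le\int\frac{T^2}{T^2+a^2}\,d\rho(T)\le\frac{T_+^2}{a^2}
\qquad(a\ne0).
\ee
Letting $a\to0$ on the left shows that $\rho$ has mass one, none of it at $T=0$. We may
then subtract the left inequality from $1$, divide by $a^2$ and let $a\to0$, to get
$\int T^{-2}d\rho\le T_-^{-2}$. Multiplying the right inequality by $a^2$ and letting
$a\to\infty$ gives $\int T^2d\rho\le T_+^2$. This proves statement c).

A given value of $T$ corresponds to an increase of the squared mass by $4\pi|\nu|T$. By
Chebyshev's inequality, at least $7/9$ of the weight $\rho$ lies in the range
\be
\frac{4\pi}3|\nu|T_-<{\cal M}^2-{\cal M}^2(0)<12\pi|\nu|T_+.
\ee
The modes of ${\bf q}$ thus create excitations whose squared masses, measured from the
ground state, stay finite and are of order $|\nu|$. Like single oscillators of the closed
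string, they carry worldsheet momentum, so this is a statement made before level matching.
In the notation of \cite{bt3}, the slope parameter is $\alpha=1/(2T)$. Eq.(\ref{main3}) says
that both $\alpha^2$ and $\alpha^{-2}$ have finite, positive averages in the ground state.
The lower energy solution of \cite{bt3} had $\alpha^2<0$.

For $D=1$, no constant in the derivation depends on $\Lambda\ge1$, including those in the
error terms. We may therefore let $\Lambda$ tend to infinity with $M$ in any manner. In the
massless theory, the rescaling ${\bf q}\to g^{2/3}{\bf q}$ turns $H$ into $g^{4/3}$ times the
Hamiltonian with unit coupling and cutoff $g^{-2/3}\Lambda$, and it multiplies ${\bf L}$ by
$g^{2/3}$. Hence, for all $\Lambda\ge g^{2/3}$, we can take
\be
T_\pm=c_\pm\,g^{4/3}\qquad(D=1,\ \mu=0),
\ee
where $c_\pm$ are positive pure numbers. The power is fixed by dimensional analysis. What
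has been proved is that the coefficient neither vanishes nor diverges when both cutoffs are
removed at fixed bare coupling.

\vskip 9pt
\noindent{\bf 7. Conclusions}
\vskip 9pt

We have shown that in three and four space-time dimensions the regulated planar sum of
$\phi^3$ theory has a finite, non-zero tension as soon as some open chain has negative
energy. The tension appears both in the winding energy and in the propagator of ${\bf q}$.
Compared with \cite{bt3}, the result needs neither the mean field approximation nor pole
dominance, and it applies to the lowest state. It also shows that the absence of tension
suggested in \cite{tt} does not carry over to the continuous time theory in these dimensions.

The instability of the cubic potential has not disappeared. By eqs.(\ref{sub}) and
(\ref{lin}), $E\le C-cM$, so $P^-$ contains a divergent negative term of order $p^+/m^2$.
A term of this kind also occurs for the lattice light cone string \cite{gt}. Our results on
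the tension concern energies measured from the ground state, and we make no claim about
Lorentz invariance.

Several questions remain. We have bounded the tension but not computed it, and we have not
shown that the limit is a single free string with the usual degeneracies. For $D=2$, removing
$\Lambda$ requires a mass renormalization, and our constants are not uniform in that limit.
The point $g=g_c$ is left open, as is the massless theory for $D\ge3$. In gauge theories the
vertices are not positive, so a different argument would be needed there.

\newpage
\noindent{\bf Appendix. The Cases without Tension}
\vskip 9pt

In this appendix $D\ge1$ is arbitrary. Let $\mu^2\ge0$, and define
$$
I=\int d\bk\,\frac{f(\bk)^2}{\bk^2+\mu^2}.
$$
An open chain of length $2$ has a state with one parton, of energy $\mu^2/4$. It is coupled
with amplitude $gf/\sqrt2$ to states with two partons, of energy $\bk^2+\mu^2$. There is an
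eigenvalue $-x<0$ if
$$
x+\frac{\mu^2}4=\frac{g^2}2\int d\bk\,\frac{f^2}{\bk^2+\mu^2+x},
$$
and this has a solution when $g^2I>\mu^2/2$. In particular, $\cE_2<0$ for every $g>0$ when
$\mu=0$.

Now let $\mu^2>0$. Since each $\cE_n$ is continuous and non-increasing in $g$, there is a
largest coupling $g_c$ at which all of them are non-negative. Let $V^{(r)}$ denote $V$ with
each amplitude multiplied by a function $r(n)$ of the width of the parent. In eq.(\ref{cs}),
take $\gamma$ to be $\eta/2$ times the free energy of the two daughters, so that
$\gamma\ge\eta n(\bk^2+\mu^2)/(4n_1n_2)$. For open and closed chains alike, this gives
\be
V^{(r)}\le\eta H_0+\frac{4g^2I}\eta\sum_{\rm partons}\frac{(n-1)\,r(n)^2}{n^2}.\label{app}
\ee
With $r=1$ and $\eta=1/2$, we see that $V\le H_0$ when $g^2I\le\mu^2/32$. Thus
\be
\frac{\mu^2}{32I}\le g_c^2\le\frac{\mu^2}{2I}.
\ee

Suppose that $g<g_c$, and consider the closed chain. If the vertices $V_b$ are removed, one
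parton is frozen and the rest is an open chain, whose energy is non-negative even at the
coupling $g_c$. Therefore $V-V_b\le(g/g_c)H_0$. We average this over $b$. The average of $V_b$
is $V^{(r)}$ with $r=n/M$, and for this $r$ the sum in eq.(\ref{app}) is at most $1/M$.
Choosing $2\eta=1-g/g_c$, we get
\be
H\ge\eta H_0-\frac{4g^2I}{\eta M}.\label{weak}
\ee
Every sector contains a one parton state with mean energy $\mu^2/2M$. It follows that, for all
$M$ and ${\bf L}$,
\be
0\le{\cal M}^2({\bf L})-{\cal M}^2(0)\le\mu^2+\frac{8g^2I}\eta,
\ee
so there is no tension. Furthermore, $H_0\ge\mu^2N^2/2M$ for a configuration with $N$ lines. By
eq.(\ref{weak}), states of bounded squared mass have bounded $\av{N^2}$, so there is no
condensate either.

Finally, the restriction on $D$ in eq.(\ref{hyp}) cannot simply be dropped. Let $D\ge3$ and
$\mu^2<0$, so that $\cE_1=\mu^2/2<0$. The value $I_0$ of $I$ at zero mass is now finite. We apply
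eq.(\ref{app}) to the kinetic part of $H_0$ alone, with $r=\eta=1$. If $g^2I_0\le3|\mu^2|/4$,
$$
H\ge\sum_{\rm partons}\Big(\frac{\mu^2}{2n}-4g^2I_0\frac{n-1}{n^2}\Big)
\ge\sum_{\rm partons}\frac{\mu^2n}2=\frac{\mu^2M}2.
$$
On the other hand, $E({\bf L})\le M\cE_1$ by eq.(\ref{sub}). Hence $E({\bf L})=\mu^2M/2$ for every
${\bf L}$. The energy is negative and proportional to $M$, and yet the tension is exactly zero.

\end{document}
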